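\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{proper}[thm]{Property}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{thm}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Planar functions over fields of order $p^2$ and $p^3$ and the code of points and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We prove the Dembowski--Ostrom conjecture for the fields of order $p^2$, $p$ an odd prime: every planar function over $\F_{p^2}$ is quadratic, and hence equivalent to $x^2$. For $p\geq 5$ we also prove that every $\F_p$-homogeneous planar function over $\F_{p^3}$ is quadratic. Both proofs regard the signs of the Fourier coefficients as a word of the code of points and hyperplanes of a projective space over $\F_p$.

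\section{Introduction}

Let $p$ be an odd prime and let $q=p^n$. A function $f:\F_q\to\F_q$ is \emph{planar} if
$$x\mapsto f(x+a)-f(x)$$
is a bijection for every $a\neq 0$. Only the additive group is involved, so we identify $\F_q$ with $\F_p^n$. We call $f$ \emph{quadratic} if its $n$ coordinates are polynomials of degree at most $2$ over $\F_p$. This means that $f$ is the sum of a polynomial $\sum a_{ij}x^{p^i+p^j}$ and an $\F_p$-affine map. Two functions $f,f'$ are \emph{equivalent} if $f'=A\circ f\circ B+C$, with $A,B,C$ affine and $A,B$ bijective. We call $f$ \emph{homogeneous} if there is an integer $d\geq1$ such that $f(\lambda x)=\lambda^d f(x)$ for all $\lambda\in\F_p$ and all $x$. Every non-constant monomial is homogeneous.

\smallskip

Planar functions were introduced by P. Dembowski and T. G. Ostrom \cite{DO}. The translates of the graph of a planar function $f$, together with the vertical lines, are the lines of an affine plane $\Pi(f)$ of order $q$. Equivalent functions give isomorphic planes, and $\Pi(x^2)$ is Desarguesian. For a survey see \cite{Pott}.

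\smallskip

The question raised in \cite{DO}, whether every planar function is quadratic, has become known as the \emph{Dembowski--Ostrom conjecture}. R. S. Coulter and R. W. Matthews \cite{CM} found counterexamples in characteristic $3$, the smallest being $x^{14}$ over $\F_{81}$, so the conjecture is now stated for $p\geq5$. The prime fields were settled independently by D. Gluck, by Y. Hiramine, and by L. R\'onyai and T. Sz\H{o}nyi.

\begin{thm}\label{prime}\cite{Gl,Hi,RS}
Every planar function over $\F_p$ is a polynomial of degree $2$.
\end{thm}

For the next values of $n$ the conjecture has been proved for monomials: in \cite{Co} for $n=2$, in \cite{BCV} for $n=3$ and in \cite{CL} for $n=4$.

\begin{thm}\label{mono}\cite{Co,BCV,CL}
Let $p\geq5$ and $n\in\{2,3,4\}$. Every planar monomial over $\F_{p^n}$ is quadratic.
\end{thm}

There are also results for monomials and polynomials whose degree is small compared with $q$, see \cite{Zi} and \cite{CSZ}. As far as we know, the prime fields were the only infinite family of fields over which all planar functions had been determined.

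\smallskip

Here we settle the case $n=2$ with no assumption on the function, and for $n=3$ we pass from monomials to all homogeneous functions. The following theorem is proved in Section \ref{new}.

\begin{thm}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item Every planar function $f$ over $\F_{p^2}$ is equivalent to $x^2$. In particular, $f$ is quadratic and $\Pi(f)$ is Desarguesian.
\item If $p\geq5$, every homogeneous planar function over $\F_{p^3}$ is quadratic.
\end{enumerate}
\end{thm}

We do not settle the conjecture for non-homogeneous functions over $\F_{p^3}$, nor for $n\geq4$.

\smallskip

Our method uses an elementary property from the study of the code of points and hyperplanes by M. Lavrauw, L. Storme and G. Van de Voorde \cite{LSV} and by O. Polverino and F. Zullo \cite{PZ}. There a codeword is identified through its restrictions to subspaces, on all of which its entries have the same sum. We show that the signs of the Fourier coefficients of a planar function form such a codeword. Its restrictions to lines force certain point sets to be ovoids, and ovoids are quadrics.

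Several ingredients have precedents. Gluck \cite{Gl} passed from character sums to an oval in his proof of Theorem \ref{prime}. Congruences for intersection numbers were used to obtain elliptic quadrics over prime fields in \cite{BGS}. The link between Fourier signs and value distributions is studied in \cite{Ny} and \cite{KP}, and the link between the divisibility of Fourier coefficients and polynomial degrees in \cite{Hou}.

\section{Preliminaries}

Throughout, $x\cdot y$ is the standard inner product over $\F_p$, and $\chi$ is the quadratic character of $\F_p$, with $\chi(0)=0$. We put $\zeta=e^{2\pi i/p}$ and $\gamma=\sum_{t\in\F_p}\zeta^{t^2}$. Recall that $\gamma^2=\chi(-1)p$, and that for $c\neq0$
\begin{equation}\label{gauss}
\sum_{t\in\F_p}\zeta^{ct^2-bt}=\chi(c)\,\gamma\,\zeta^{-b^2/(4c)}.
\end{equation}

\subsection{Codewords and their restrictions to lines}

Let $v^X$ be the incidence vector of a set $X$ of points of $PG(r,p)$, $r\geq2$, and let $\mathbf{j}$ be the all-one vector. The code $\mathcal{C}(r,p)$ is the $\F_p$-span of the vectors $v^H$, with $H$ a hyperplane. We put $\overline{v}^H=\mathbf{j}-v^H$, and we denote by $\mathcal{H}(r,p)$ the subcode spanned by the vectors $\overline{v}^H$. If $H=y^\perp$, the entry of $\overline{v}^H$ at the point $\langle\xi\rangle$ is $(\xi\cdot y)^{p-1}$.

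A line has $0$ or $p$ points outside a hyperplane. This gives the following special case of \cite[Lemmas 1--3]{LSV}, see also \cite[Property 2.2]{PZ}.

\begin{proper}\label{sum}
The entries of a word of $\mathcal{H}(r,p)$ on any line add up to $0$ in $\F_p$.
\end{proper}

\begin{lem}\label{code}
Let $e\in\mathcal{H}(r,p)$ and let $\ell$ be a line.
\begin{enumerate}
\item If $e$ is $0$ at one point of $\ell$ and $\pm1$ at the others, then these $p$ signs are equal.
\item If $e$ is $\pm1$ at every point of $\ell$, then each sign occurs $(p+1)/2$ times.
\item If all entries of $e$ lie in $\{0,a\}$, with $a\neq0$, then $e=\mathbf{0}$ or $e=a\overline{v}^H$ for a hyperplane $H$.
\item If $\ell_1,\ldots,\ell_k$ are distinct lines of $PG(2,p)$ and $k\leq p$, then $\overline{v}^{\ell_1},\ldots,\overline{v}^{\ell_k}$ are linearly independent.
\end{enumerate}
\end{lem}
\proof
By Property \ref{sum}, in 1. and 2. the integer sum of the signs is a multiple of $p$. In 1. it is odd and has absolute value at most $p$, so it is $\pm p$. In 2. it is even and has absolute value at most $p+1$, so it is $0$.

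In 3., every line contains $1$ or $p+1$ zeros of $e$. Hence the zeros form a subspace that meets every line, that is, a hyperplane or the whole space.

For 4., suppose that $\sum a_i\overline{v}^{\ell_i}=\mathbf{0}$. Some point lies on none of the lines, so $\sum a_i=0$. For each $j$, some point lies on $\ell_j$ and on no other $\ell_i$, so $\sum_{i\neq j}a_i=0$. Hence $a_j=0$.
\qed

\subsection{Conics and elliptic quadrics}

We use three classical theorems. All conics below are non-degenerate.

\begin{thm}\label{segre}\cite{Se}
A set of $p+1$ points of $PG(2,p)$, no three collinear, is a conic.
\end{thm}

\begin{thm}\label{barl}\cite{Ba,Pa}
A set of $p^2+1$ points of $PG(3,p)$, no three collinear, is an elliptic quadric.
\end{thm}

\begin{thm}\label{carlitz}\cite{Ca}
Let $\tau$ be a permutation of $\F_p$ that fixes $0$ and $1$. If $\chi(\tau(a)-\tau(b))=\chi(a-b)$ for all $a,b$, then $\tau$ is the identity.
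\end{thm}

A point off a conic is \emph{external} if it lies on two tangents and \emph{internal} if it lies on none. There are $p(p+1)/2$ external and $p(p-1)/2$ internal points. If the conic has equation $Q=0$, then $\chi(Q)$ takes one value on the external points and the opposite value on the internal points.

\begin{lem}\label{ovoid}
A set $\mathcal{O}$ of $p^2+1$ points of $PG(3,p)$ that meets every plane in $1$ or $p+1$ points is an elliptic quadric.
\end{lem}
\proof
Take a line with $k\geq2$ points of $\mathcal{O}$. Every plane through it has $p+1$ points of $\mathcal{O}$, so $k+(p+1)(p+1-k)=p^2+1$. Hence $k=2$, and Theorem \ref{barl} applies.
\qed

\subsection{Bent functions}

For $g:\F_p^n\to\F_p$ and $u\in\F_p^n$ put
$$W_g(u)=\sum_{x\in\F_p^n}\zeta^{g(x)+u\cdot x}.$$
The function $g$ is \emph{bent} if $|W_g(u)|^2=p^n$ for all $u$. The \emph{components} of $f:\F_p^n\to\F_p^n$ are the functions $f_w=w\cdot f$, with $w\neq0$. If $f$ is planar, then all its components are bent, because in
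$$|W_{f_w}(u)|^2=\sum_a\zeta^{u\cdot a}\sum_x\zeta^{w\cdot(f(x+a)-f(x))}$$
the inner sum vanishes for $a\neq0$.

\begin{thm}\label{ksw}\cite{KSW}
Let $g$ be bent on $\F_p^n$. For each $u$ there are unique $\eps(u)\in\{1,-1\}$ and $c(u)\in\F_p$ such that
$$W_g(u)=\begin{cases}\eps(u)\,p^{n/2}\,\zeta^{c(u)} & \text{if $n$ is even,}\\ \eps(u)\,p^{(n-1)/2}\,\gamma\,\zeta^{c(u)} & \text{if $n$ is odd.}\end{cases}$$
\end{thm}

We call $\eps$ the \emph{sign} of $g$. The only rational relations among $1,\zeta,\ldots,\zeta^{p-1}$ are the multiples of their sum, and this gives the following.

\begin{lem}\label{values}
Let $h$ be a function from a set of size $p^2$ to $\F_p$. Suppose that $\sum_x\zeta^{h(x)}=\eta p\zeta^{c}$, with $\eta\in\{0,1,-1\}$. Then $h$ takes the value $c$ exactly $p-\eta+\eta p$ times, and every other value $p-\eta$ times.
\end{lem}

\section{The planar functions over $\F_{p^2}$ and the homogeneous planar functions over $\F_{p^3}$}\label{new}

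We begin with dimension two. The first step concerns a single component.

\begin{prop}\label{minus}
A bent function $g:\F_p^2\to\F_p$ whose sign is identically $-1$ is a polynomial of degree at most $2$.
\end{prop}
\proof
In $PG(3,p)$, with coordinates $(X_0,X_1,X_2,X_3)$, put $P_\infty=\langle(0,0,0,1)\rangle$ and
$$\mathcal{O}=\{\langle(1,x_1,x_2,g(x_1,x_2))\rangle : x_1,x_2\in\F_p\}\cup\{P_\infty\}.$$
The plane $X_0=0$ meets $\mathcal{O}$ only in $P_\infty$, and every other plane through $P_\infty$ has $p+1$ points of $\mathcal{O}$. A plane not through $P_\infty$ has an equation $X_3+u_1X_1+u_2X_2=tX_0$. Its points in $\mathcal{O}$ correspond to the solutions of $g(x)+u\cdot x=t$, and by Lemma \ref{values} with $\eta=-1$ there are $1$ or $p+1$ of them.

By Lemma \ref{ovoid}, $\mathcal{O}$ is an elliptic quadric, and $X_0=0$ is its tangent plane at $P_\infty$. Its equation is therefore $X_0X_3=Q(X_0,X_1,X_2)$ for a quadratic form $Q$. Thus $g(x_1,x_2)=Q(1,x_1,x_2)$.
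\qed

\medskip

No such statement holds for the sign $+1$: the function $x_1\pi(x_2)$ is bent for every permutation $\pi$ of $\F_p$. The code will show that a planar function has enough components with sign $-1$. This gives 1. of Theorem \ref{main}.

\begin{thm}\label{two}
Every planar function $f:\F_p^2\to\F_p^2$ is equivalent to the function $x^2$ of $\F_{p^2}$.
\end{thm}
\proof
For $w\neq0$ let $\eps_w$ be the sign of $f_w$. Write the points of $PG(3,p)$ as $\langle(u,w)\rangle$, with $u,w\in\F_p^2$, and define
$$e(u,w)=\sum_{x\in\F_p^2}\big(u\cdot x+w\cdot f(x)\big)^{p-1}.$$
Each non-zero summand is the vector $\overline{v}^H$ of the plane $H=(x,f(x))^\perp$, so $e\in\mathcal{H}(3,p)$. Modulo $p$ we have $e(u,w)=-N$, where $N$ is the number of solutions of $u\cdot x+w\cdot f(x)=0$. If $w=0$, then $N=p$. If $w\neq0$, then $N\equiv-\eps_w(u)\pmod p$ by Theorem \ref{ksw} and Lemma \ref{values}. Hence
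$$e(u,0)=0,\qquad e(u,w)=\eps_w(u)\quad\text{for } w\neq0.$$

For $u,w\neq0$, restrict $e$ to the line joining $\langle(u,0)\rangle$ and $\langle(0,w)\rangle$. By 1. of Lemma \ref{code} we get $\eps_w(u)=\eps_w(0)$. So every component has constant sign.

Now restrict $e$ to the line $u=0$. By 2. of Lemma \ref{code}, this constant is $-1$ for exactly $(p+1)/2\geq2$ points $\langle w\rangle$. By Proposition \ref{minus}, $f_w$ has degree at most $2$ for two linearly independent vectors $w$. Therefore $f$ is quadratic.

After subtracting an affine map, we may assume that the components of $f$ are quadratic forms. They are bent, so they are non-degenerate. In the projective plane of binary quadratic forms they thus make up a line that misses the conic of degenerate forms. The group $GL(2,p)$ induces the full group of this conic, which is transitive on the lines that miss it. The same description applies to the planar function $x^2$, so $f=A\circ x^2\circ B$ for suitable $A,B\in GL(2,p)$.
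\qed

\medskip

We turn to dimension three. From now on $p\geq5$ and $V=\F_p^3$.

\begin{rem}\label{deg2}
Let $f$ be planar and homogeneous with exponent $d$, where we may take $1\leq d\leq p-1$. Choose $x$ with $f(x)\neq0$. Since $f(tx)=t^df(x)$, the function $t^d$ is planar over $\F_p$. By Theorem \ref{prime}, $d=2$.

In particular $f(0)=0$ and $f(-x)=f(x)$. Moreover $f(x)\neq0$ for every $x\neq0$, since otherwise $y\mapsto f(y+x)-f(y)$ would vanish at both $0$ and $-x$. So $f$ induces a map $\overline{f}$ from $PG(2,p)$ to itself.
\end{rem}

Let $g:V\to\F_p$ satisfy $g(\lambda x)=\lambda^2g(x)$ for all $\lambda\in\F_p$. Then $\chi(g(x))$ depends only on the point $P=\langle x\rangle$, and we denote it by $\chi_g(P)$. Let $Z(g)$ be the set of points where $\chi_g$ vanishes, and put
$$e_g=\sum_{P\in PG(2,p)}\chi_g(P)\,\overline{v}^{P^\perp}\in\mathcal{H}(2,p).$$
For a subspace $U$ of $V$, let $z(U)$ be the number of points of $Z(g)$ in $U$, and let $\delta(U)$ be the integer sum of $\chi_g$ over the points of $U$. If $U$ has $k$ projective points, then summing over each of them with (\ref{gauss}) gives
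\begin{equation}\label{sub}
\sum_{x\in U}\zeta^{g(x)}=1-k+p\,z(U)+\gamma\,\delta(U).
\end{equation}

\begin{lem}\label{conic}
Let $g:V\to\F_p$ be bent, with $g(\lambda x)=\lambda^2g(x)$. Then $Z(g)$ is a conic, and one of the following occurs:
\begin{enumerate}
\item $e_g=\mathbf{0}$ and the sign of $g$ is constant;
\item $e_g$ is a non-zero multiple of $\overline{v}^{P_0^\perp}$ for a point $P_0\in Z(g)$.
\end{enumerate}
\end{lem}
\proof
Write $W_g(u)=\eps(u)p\gamma\zeta^{c(u)}$ and $\eps_0=\eps(0)$. For $\mu\in\F_p^*$, the automorphism $\zeta\mapsto\zeta^{\mu^2}$ fixes $\gamma$ and sends $W_g(u)$ to $W_g(\mu u)$. Hence
$$\eps(\mu u)=\eps(u),\qquad c(\mu u)=\mu^2c(u).$$
As $p\geq5$, this gives $c(0)=0$. Since $1$ and $\gamma$ are independent over $\mathbb{Q}$, equation (\ref{sub}) for $U=V$ yields
\begin{equation}\label{whole}
z(V)=p+1,\qquad \delta(V)=p\eps_0.
\end{equation}

For $u\neq0$ and $b\in\F_p$ we have
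\begin{equation}\label{affine}
\sum_{u\cdot x=b}\zeta^{g(x)}=\frac1p\sum_{t\in\F_p}\zeta^{-bt}W_g(tu)
=\gamma\Big(\eps_0-\eps(u)+\eps(u)\sum_{t\in\F_p}\zeta^{c(u)t^2-bt}\Big).
\end{equation}
Take $b=0$ and compare with (\ref{sub}), whose right side is now $p(z(u^\perp)-1)+\gamma\delta(u^\perp)$. We obtain
\begin{equation}\label{lines}
z(u^\perp)=1+\eps(u)\chi(-c(u)),\qquad
\delta(u^\perp)=\begin{cases}\eps_0-\eps(u) & \text{if } c(u)\neq0,\\ \eps_0-\eps(u)+p\eps(u) & \text{if } c(u)=0.\end{cases}
\end{equation}
So no line has three points of $Z(g)$, and $Z(g)$ is a conic by Theorem \ref{segre}. Its tangents are the lines $u^\perp$ with $c(u)=0$.

The entry of $e_g$ at $\langle u\rangle$ is
$$\delta(V)-\delta(u^\perp)\equiv\eps(u)-\eps_0\pmod p,$$
which is $0$ or $-2\eps_0$. If $e_g=\mathbf{0}$, the sign is constant. Otherwise, by 3. of Lemma \ref{code}, $e_g=-2\eps_0\overline{v}^{P_0^\perp}$ for some point $P_0$. Then $\eps(u)=\eps_0$ for the $p+1$ lines $u^\perp$ through $P_0$, and $\eps(u)=-\eps_0$ for the other $p^2$ lines.

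Let $T$ be the number of tangents through $P_0$. Adding $\delta(u^\perp)$ over all lines and using (\ref{whole}) and (\ref{lines}), we find
$$(p+1)p\eps_0=2p^2\eps_0+p\eps_0T-p\eps_0(p+1-T).$$
Hence $T=1$, which means that $P_0\in Z(g)$.
\qed

\medskip

Case 2. does occur. An example is $x_1x_2+a(x_1)x_3^2$, where $a(0)$ is a non-square and $a(x_1)=1$ for $x_1\neq0$. We show that it cannot occur for a component of a planar function.

\begin{lem}\label{constant}
Every component of a homogeneous planar function $f:V\to V$ has constant sign.
\end{lem}
\proof
Put $m=(p-1)/2$, and write $e_w$ for $e_{f_w}$. Since $\chi_{f_w}(\langle x\rangle)=(w\cdot f(x))^m$ in $\F_p$, every entry of $e_w$ is a polynomial of degree at most $m$ in $w$.

Suppose that $e_w\neq\mathbf{0}$ for some $w$. By Lemma \ref{conic}, $e_w$ is a multiple of $\overline{v}^{P_0^\perp}$, where $P_0=\langle x_0\rangle$ and $w\cdot f(x_0)=0$. By Remark \ref{deg2} we can choose $w'$ with $w'\cdot f(x_0)\neq0$. Since $m+1\leq p-1$, Lagrange interpolation expresses $e_w$ as a linear combination of the words $e_{w+tw'}$, for $t=1,\ldots,m+1$.

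Each of these words is zero or a multiple of $\overline{v}^{P_t^\perp}$, with $P_t\in Z(f_{w+tw'})$. We have $P_t\neq P_0$, because $(w+tw')\cdot f(x_0)\neq0$. This gives a non-trivial relation among the vectors $\overline{v}^{\ell}$ of at most $m+2\leq p$ distinct lines $\ell$, contrary to 4. of Lemma \ref{code}.
\qed

\medskip

The next lemma is the counterpart of Proposition \ref{minus}. It determines a component on about half of the plane.

\begin{lem}\label{half}
Let $g$ be as in Lemma \ref{conic}, with constant sign $\eps$. Then $\chi_g=\eps$ on the external points of $Z(g)$ and $\chi_g=-\eps$ on the internal points. Moreover, there is a quadratic form $Q$ on $V$ such that
\begin{enumerate}
\item $g(x)=Q(x)$ whenever $\langle x\rangle$ is internal to $Z(g)$;
\item $\chi(g(x))=\chi(Q(x))$ for all $x\in V$.
\end{enumerate}
\end{lem}
\proof
By (\ref{lines}), $\delta=p\eps$ on each tangent, so $\chi_g=\eps$ on all external points. By (\ref{whole}), the sum of $\chi_g$ over the $p(p-1)/2$ internal points is then $-\eps p(p-1)/2$. Hence $\chi_g=-\eps$ on each of them.

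Fix $a\in\F_p$ with $\chi(a)=-\eps$. Regard $V$ as the affine part of $PG(3,p)$, with $PG(2,p)$ as the plane at infinity, and put
$$\mathcal{O}=\{x\in V: g(x)=a\}\cup Z(g).$$
Each internal point contains two vectors with $g(x)=a$, and no other point contains any. So $|\mathcal{O}|=p(p-1)+p+1=p^2+1$. The plane at infinity has $p+1$ points of $\mathcal{O}$. For a plane $u\cdot x=b$ we put $c=c(u)$ and distinguish three cases.
\begin{itemize}
\item[(a)] $c\neq0$. Put $\eta=\eps\chi(-c)$. By (\ref{lines}) the plane has $1+\eta$ points of $\mathcal{O}$ at infinity. By (\ref{gauss}) the sum (\ref{affine}) is $\eta p\zeta^{-b^2/(4c)}$. If $a\neq-b^2/(4c)$, Lemma \ref{values} gives $p-\eta$ affine points, so $p+1$ in all. If $a=-b^2/(4c)$, then $\eta=\eps\chi(a)=-1$, and there is one point in all.
\item[(b)] $c=0$ and $b\neq0$. There is one point at infinity. The sum (\ref{affine}) is $0$, so there are $p$ affine points.
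\item[(c)] $c=0$ and $b=0$. There is one point at infinity. There are no affine points, since the tangent $u^\perp$ has no internal points.
\end{itemize}

By Lemma \ref{ovoid}, $\mathcal{O}$ is an elliptic quadric. Write its affine equation as $Q(x)+L(x)=k$, with $Q$ a quadratic form, $L$ a linear form and $k$ a constant. The affine part of $\mathcal{O}$ is invariant under $x\mapsto-x$, so $L$ vanishes on it. It spans $V$, because $p(p-1)/2>p+1$, and therefore $L=0$. The origin is not in $\mathcal{O}$, so $k\neq0$, and we may scale the equation so that $k=a$.

Now $g(x)=a$ implies $Q(x)=a$, and 1. follows by homogeneity. The conic $Z(g)$ has equation $Q=0$, and $\chi(Q)=-\eps$ on its internal points. Hence $\chi(Q)=\eps$ on its external points, which proves 2.
\qed

\medskip

For a homogeneous planar function $f$ we write $Z_w=Z(f_w)$. This conic is the preimage of the line $w^\perp$ under $\overline{f}$.

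\begin{lem}\label{pair}
Let $f:V\to V$ be planar and homogeneous. Then $\overline{f}$ is a bijection that maps every line onto a conic. Any two distinct points are both internal to $Z_w$ for some $w$.
\end{lem}
\proof
Suppose that a point $R$ has $k$ preimages under $\overline{f}$. Each of the $p+1$ lines through $R$ has $p+1$ preimages, so $(p+1)^2=p^2+p+1+pk$, and $k=1$. A line $\ell$ meets each $Z_w$ in at most two points. So no three points of $\overline{f}(\ell)$ are collinear, and $\overline{f}(\ell)$ is a conic by Theorem \ref{segre}.

Let $M$ be the real square matrix with rows indexed by the points $\langle w\rangle$ and columns by the points $P$. Its entry is $1$, $-1$ or $0$ according as $P$ is external to $Z_w$, internal to it, or on it. By Lemmas \ref{constant} and \ref{half}, the entry for $P=\langle x\rangle$ is $\eps_w\chi(w\cdot f(x))$, where $\eps_w$ is the sign of $f_w$.

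For independent vectors $y,y'$ we have $\sum_{w\in V}\chi(w\cdot y)\chi(w\cdot y')=0$. As $\overline{f}$ is injective, it follows that $M^TM=p^2I$. Every row of $M$ has sum $p$, that is, $M\mathbf{j}=p\mathbf{j}$. Multiplying by $M^T$, we see that every column has sum $p$ as well.

Let $s,s'$ be the columns of two distinct points $P,P'$, and let $N$ be the number of rows in which both have the entry $-1$. Summing over the rows,
$$4N=\sum(s^2-s)(s'^2-s')=(p^2-p)-\sum ss'^2-\sum s's^2,$$
since $\sum s^2s'^2=p^2-p$ and $\sum ss'=0$.

Consider the $p+1$ rows with $s'=0$. One of them has $s=0$. Another corresponds to the tangent $w^\perp$ to the conic $\overline{f}(PP')$ at $\overline{f}(P')$. For that $w$ the line $PP'$ is tangent to $Z_w$ at $P'$, so $s=1$. The sum of $s$ over these $p+1$ rows is therefore at least $2-p$, and $\sum ss'^2\leq2p-2$. The same bound holds for $\sum s's^2$. Hence
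$$4N\geq p^2-p-2(2p-2)=(p-1)(p-4)>0. \eqno\qed$$

\medskip

We can now prove 2. of Theorem \ref{main}, by restricting $f$ to the subspaces of dimension two.

\begin{thm}\label{three}
For $p\geq5$, every homogeneous planar function $f:V\to V$ is quadratic.
\end{thm}
\proof
For $w\neq0$, let $Q_w$ be the quadratic form attached to $f_w$ by Lemmas \ref{constant} and \ref{half}. Let $U$ be a two-dimensional subspace of $V$, with coordinates $(X,Y)$. Put $x_t=(1,t)$ for $t\in\F_p$ and $x_\infty=(0,1)$.

By Lemma \ref{pair}, $\overline{f}$ maps the points of $U$ bijectively onto a conic. The group of a conic is $3$-transitive on its points, so we can choose coordinates in the target of $f$ such that
$$f(x_t)=\lambda_t\,(1,\tau(t),\tau(t)^2),\qquad f(x_\infty)=\lambda_\infty\,(0,0,1).$$
Here the scalars $\lambda_t$ and $\lambda_\infty$ are non-zero, and $\tau$ is a permutation of $\F_p$ that fixes $0$ and $1$.

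We first determine $\tau$. For $w=(1,0,0)$, the only zero of $f_w$ in $U$ is the point $\langle x_\infty\rangle$. By 2. of Lemma \ref{half}, $Q_w$ restricts on $U$ to $\kappa X^2$ with $\kappa\neq0$, and
\begin{equation}\label{chilambda}
\chi(\lambda_t)=\chi(\kappa)\quad\text{for all } t\in\F_p.
\end{equation}
For $a\in\F_p$ and $w=(-\tau(a),1,0)$, the zeros of $f_w$ in $U$ are $\langle x_a\rangle$ and $\langle x_\infty\rangle$. So $Q_w$ restricts to $\kappa_aX(Y-aX)$ with $\kappa_a\neq0$. Comparing characters at $x_t$, we get
$$\chi\Big(\frac{\tau(t)-\tau(a)}{t-a}\Big)=\chi(\kappa\kappa_a)\quad\text{for all } t\neq a.$$
The left side is symmetric in $t$ and $a$, and the right side does not depend on $t$. Hence both are constant, and $(t,a)=(1,0)$ shows that the constant is $1$. By Theorem \ref{carlitz}, $\tau$ is the identity. Therefore
$$f(x)=\lambda(P)\,\nu(x)\quad\text{for } x\in U\setminus\{0\},\ P=\langle x\rangle,$$
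where $\nu(X,Y)=(X^2,XY,Y^2)$ and $\lambda(\langle x_t\rangle)=\lambda_t$.

Next we show that $\lambda$ is constant. Put $m=(p-1)/2$ and let $w\neq0$. By (\ref{chilambda}) and 2. of Lemma \ref{half}, the binary forms $(Q_w|_U)^m$ and $\chi(\kappa)(w\cdot\nu)^m$ agree at the $p$ vectors $x_t$, $t\in\F_p$. They have degree $p-1$, so they are equal. By unique factorization,
$$Q_w|_U=\rho_w\,(w\cdot\nu)\quad\text{for some }\rho_w\in\F_p^*.$$
If a point $P=\langle x\rangle$ of $U$ is internal to $Z_w$, then $f_w(x)=Q_w(x)\neq0$ by 1. of Lemma \ref{half}, and so $\lambda(P)=\rho_w$. By Lemma \ref{pair}, any two points of $U$ are internal to a common $Z_w$. Hence $\lambda$ is constant, and the coordinates of $f|_U$ are quadratic forms.

Since $U$ was arbitrary,
$$f(x+y)+f(x-y)=2f(x)+2f(y)\quad\text{for all } x,y\in V.$$
Put $B(x,y)=f(x+y)-f(x-y)$. Then $B$ is symmetric, $B(0,y)=0$, and the last identity gives $B(x+x',y)+B(x-x',y)=2B(x,y)$. As $p$ is odd, $B$ is additive in $x$, hence bilinear. Finally $f(x)=B(x,x)/4$, so $f$ is quadratic.
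\qed

\begin{rem}
The map $B$ above is the multiplication of a commutative presemifield of order $p^3$, and the semifields of this order were classified by G. Menichetti \cite{Me}. So, for $p\geq5$, the plane of a homogeneous planar function over $\F_{p^3}$ is Desarguesian or a twisted field plane.
\end{rem}

\end{document}
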